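\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mthm*}{Main Theorem}
\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Flag-transitive designs of arbitrary index]
{Finiteness Theorems for Flag-transitive\\ 5-Designs and 6-Designs of Arbitrary Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05B05; Secondary 20B25, 11D61}
\keywords{Flag-transitive designs, Cameron--Praeger conjecture, $3$-homogeneous permutation groups, Runge's method}

\begin{abstract}
M.~Huber determined the flag-transitive $t$-$(v,k,\lambda)$ designs with $t=5$ or $6$ and $\lambda=1$. We remove the condition on $\lambda$, at the price of finitely many exceptions. We prove that, for all $\lambda$ together, there are only finitely many non-trivial flag-transitive $6$-designs. Thus the flag-transitive case of the Cameron--Praeger conjecture holds for all sufficiently large $v$. We prove moreover that only finitely many non-trivial $5$-designs admit a flag-transitive group other than $AGL(d,2)$. The proofs combine the classification of the finite simple groups with Diophantine arguments.
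\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{$t$-$(v,k,\lambda)$ design} $\D=(X,\B)$ consists of a set $X$ of $v$ \emph{points} and a set $\B$ of $k$-subsets of $X$, the \emph{blocks}, such that any $t$ points lie in exactly $\lambda\geq1$ blocks. It is \emph{non-trivial} if some $k$-subset is not a block, and then $t<k<v-t$. Designs of \emph{index} $\lambda=1$ are called \emph{Steiner designs}. A \emph{flag} is a pair $(x,B)$ with $x\in B\in\B$. A group $G\leq\Aut(\D)$ is \emph{flag-transitive} (\emph{block-transitive}) if it has a single orbit on flags (blocks), and the same terms are used for a design admitting such a group.

Huber~\cite{Hu07} showed that the two Witt $5$-designs are the only non-trivial flag-transitive Steiner $t$-designs with $t=5$ or $6$. His proof rests on two features of Steiner designs: the block size is at most about $\sqrt v$, and the stabilizer of a $t$-set fixes a block. Both are lost when $\lambda$ is unrestricted, and further examples do appear, such as the $5$-$(24,12,48)$ design of dodecads. We show that the picture nevertheless persists for large $v$.

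\begin{mthm*}
Let $v$, $k$ and $\lambda$ be arbitrary.
\begin{enumerate}
\item[(1)] Only finitely many non-trivial $5$-$(v,k,\lambda)$ designs admit a flag-transitive group of automorphisms other than $AGL(d,2)$ on $v=2^d$ points.
\item[(2)] There are only finitely many non-trivial flag-transitive $6$-$(v,k,\lambda)$ designs. If there is one, its flag-transitive group is $AGL(d,2)$.
\end{enumerate}
\end{mthm*}

Part (1) is proved in Section~\ref{five} and Part (2) in Section~\ref{six}. The main difficulty is the group $AGL(d,2)$ in Part (2), where the block stabilizer is a priori any affine group over $GF(2)$.

The theorem falls short of a complete classification. The proof gives no explicit bound on $v$, so it neither lists the designs in (1) nor excludes sporadic $6$-designs. We also leave open whether $AGL(d,2)$ is flag-transitive on infinitely many non-trivial $5$-designs.

\section{Results on Highly Symmetric Designs with Large $t$}\label{survey}

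The basic result for arbitrary index is due to P.~J.~Cameron and C.~E.~Praeger~\cite{CP}.

\begin{thm}[Cameron and Praeger 1993]\label{CPthm}
Let $\D$ be a non-trivial $t$-design and $G\leq\Aut(\D)$.
\begin{enumerate}
\item[(a)] If $G$ is flag-transitive, then $t\leq6$, and $G$ is $\lfloor(t+1)/2\rfloor$-homogeneous on the points.
\item[(b)] If $G$ is block-transitive and $t=6$, then $G=AGL(d,2)$ with $v=2^d$, or $PSL(2,q)\leq G\leq P\Gamma L(2,q)$ with $v=q+1$.
\end{enumerate}
\end{thm}

They constructed a flag-transitive $5$-$(256,24,\lambda)$ design with group $AGL(8,2)$, and conjectured that non-trivial block-transitive $6$-designs do not exist. For Steiner designs, the flag-transitive case is settled in~\cite{Hu07}.

\begin{thm}[Huber 2007]
If $G$ is flag-transitive on a non-trivial Steiner $t$-design with $t=5$ or $6$, then this is the Witt $5$-$(12,6,1)$ design with $G\cong M_{12}$, or the Witt $5$-$(24,8,1)$ design with $G\cong PSL(2,23)$ or $M_{24}$.
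\end{thm}

The conjecture has since been proved for $\lambda=1$ by Huber~\cite{Hu10} and Wang, Huang and Liu~\cite{WHL}. Huang, Liu and Wang~\cite{HLW} treat the cases where $\lambda$ is $2$ or an odd prime power, and the affine case with $4\nmid\lambda$. They also describe earlier results for bounded $k$. Wang, Guan and Yang~\cite{WGY} exclude many further odd indices, including all up to $3\cdot10^{12}$. Block-transitive $5$-$(v,k,2)$ designs with $k\mid v$ are studied in~\cite{HHS}, and block-primitive designs in~\cite{Zh}. Each of these results restricts $\lambda$, $k$ or the block stabilizer, whereas we assume flag-transitivity alone.

Several of our tools have earlier sources. The count of affine planes in a block goes back to~\cite{All,CP}, and it is used as a count of additive quadruples in~\cite{WGY}. Our auxiliary polynomial is an instance of Runge's method, and the treatment of heights by ultrapowers follows the ideas of Robinson and Roquette~\cite{RR}. Differentiating a curve with respect to a parameter is a device of Ein and Lazarsfeld~\cite{EL} and Xu~\cite{Xu}.

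\section{Definitions and Preliminary Results}\label{prelim}

By Theorem~\ref{CPthm}, the groups to be considered are $3$-homogeneous. A $3$-homogeneous group $G$ of degree $v>32$ is one of the following (see the list in~\cite[Sect.\,3]{Hu07}).

\smallskip
{\bf (A) Affine Type:} $G=AGL(d,2)$, $v=2^d$.

{\bf (B) Almost Simple Type:} (1) $A_v\leq G$, or (2) $PSL(2,q)\leq G\leq P\Gamma L(2,q)$, $v=q+1$.

\begin{lem}\label{count}
Let $G$ be flag-transitive on a $t$-design, and $2\leq j\leq t$. Let $\mathcal T$ be a $G$-invariant set containing a proportion $\vartheta$ of all ordered $j$-tuples of distinct points. Then for each flag $(x,B)$, exactly $\vartheta(k-1)\cdots(k-j+1)$ members of $\mathcal T$ begin with $x$ and lie in $B$.
\end{lem}

\begin{proof}
The number does not depend on the flag, and all $j$-tuples lie in equally many blocks.
\end{proof}

\subsection{Infinite families}
We shall argue by contradiction from a sequence of designs with $v\to\infty$. Fix a non-principal ultrafilter on the index set. Numbers, groups and spaces attached to the designs are then sequences, whose index we suppress. Assertions are meant to hold on a set of indices in the ultrafilter, and limits are taken along it. In particular, a bounded integer is constant.

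The height of a fraction $a/b$ in lowest terms is $\max(|a|,|b|)$. The rational numbers of height $v^{O(1)}$ form a field $\mathbb F$. Those of height $v^{o(1)}$ are called \emph{small} and form a subfield $K$. A finite set is \emph{small} if its cardinality is. The field $\Q$ of constants is algebraically closed in $K$, so irreducible polynomials in $\Q[T]$ remain irreducible over $K$. For $0\neq x\in\mathbb F$ put
\[\deg x=\lim\frac{\log|x|}{\log v}.\]
Then $-\deg$ is a non-archimedean valuation, trivial on $K$.

Let $\Oo$ be the ring of elements of $\mathbb F$ with small denominator. Divisibility and greatest common divisors in $\Oo$ are those of integers, with small factors ignored. The basic fact is that
\begin{equation}\label{basic}
\deg x\geq0\ \text{ for }0\neq x\in\Oo,\quad\text{with equality only if }x\in K.
\end{equation}

Let $z_1,\dots,z_r\in\mathbb F$ be positive integers whose degrees are linearly independent over $\Q$. Assume that $r=1$ or that all $z_i$ are powers of $2$. We call
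\[A=K[z_1^{\pm1},\dots,z_r^{\pm1}]\subseteq\mathbb F\]
a \emph{monomial ring}. Distinct monomials have distinct degrees, so $A$ is a ring of Laurent polynomials. For $0\neq f\in A$, the largest degree of a monomial in $f$ is $\deg f$, and we denote the least by $\ord f$. The \emph{width} $w(f)=\deg f-\ord f$ is additive. Hence $w(f)=\sum_\pi w(\pi)\nu_\pi(f)$, where $\nu_\pi$ is the valuation at the prime $\pi$ of $A$. The monomials of non-negative degree span a subring $A^+$, and $A^+\subseteq\Oo$.

\begin{lem}\label{linear}
Let $x_1,\dots,x_a\in A$ be unknowns, where $x_i$ may involve only monomials with degree in a bounded interval $I_i$. Impose finitely many conditions, each on a linear form $\sum f_ix_i$ with given $f_i\in A$, of the following kinds:
\begin{enumerate}
\item[(i)] it involves no monomial with degree in a bounded interval $J$ (cost $|J|$);
\item[(ii)] it is divisible in $A$ by a given $g\neq0$ (cost $w(g)$).
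\end{enumerate}
Let $a'$ be the number of conditions (i). Put $\omega=\deg z_1$ if $r=1$, and $\omega=0$ otherwise. If $\sum|I_i|$ exceeds the total cost by more than $\omega(a+a')$, then there is a non-zero solution.
\end{lem}

\begin{proof}
For $r=1$, count dimensions over $K$, noting that $\dim A/(g)=w(g)/\omega$.

For $r\geq2$, restrict the exponents of $z_2,\dots,z_r$ to $[-L,L]$, where $L$ is a large constant, and put $\Lambda=(2L)^{r-1}/\deg z_1$. By Weyl's equidistribution theorem, $(|J|+o(1))\Lambda$ of these monomials have degree in a given interval $J$, as $L\to\infty$. The linear forms involve only exponents in $[-L-O(1),L+O(1)]$ and degrees in a fixed long interval $J_0$. So (i) amounts to $(|J|+o(1))\Lambda$ linear equations. The space in which the forms lie has dimension $(|J_0|+o(1))\Lambda$, and the multiples of $g$ in it have dimension at least $(|J_0|-w(g)+o(1))\Lambda$. So (ii) amounts to at most $(w(g)+o(1))\Lambda$ equations. For large $L$ there are more unknown coefficients than equations.
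\end{proof}

\begin{lem}\label{integral}
Let $0\neq\varphi\in\Oo$ be algebraic over the quotient field $L$ of $A$, with minimal polynomial $R=\sum_{i=0}^m r_iT^{m-i}$, $r_0=1$. Then $r_i\in A^+$ and $\deg r_i\leq i\deg\varphi$ for all $i$.
\end{lem}

\begin{proof}
Complete $L(\varphi)$ with respect to $\deg$, and let $\widehat L$ be the closure of $L$. By geometric series, $A$ is dense in $\widehat L$. Put $m'=[\widehat L(\varphi):\widehat L]$ and $D_1=m\deg\varphi+1$, and fix $D>mD_1+(m+1)\omega$. We claim that for each $\psi\in\Oo\cap L(\varphi)$ there is $0\neq x\in A^+$ with
\begin{equation}\label{denom}
\deg x\leq D,\qquad x\psi\in\sum_{i<m'}A^+\varphi^i.
\end{equation}
Write $\psi=\sum_{i<m'}c_i\varphi^i$ with $c_i\in\widehat L$, and take $f_i\in A$ with $\deg(c_i-f_i)<-D-D_1$. Lemma~\ref{linear} gives $0\neq x\in A^+$ of degree at most $D$ such that no $xf_i$ involves degrees in $[-D_1,0)$. Let $y_i$ be the part of $xf_i$ in $A^+$. Then $x\psi-\sum y_i\varphi^i$ lies in $\Oo$ and has negative degree, so it vanishes by~\eqref{basic}.

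Taking $\psi=\varphi^{m'}$ gives $m'=m$. Thus $R$ is irreducible over $\widehat L$, its Newton polygon has a single slope, and $\deg r_i\leq i\deg\varphi$.

Now let $\nu$ extend $\ord$ or some $\nu_\pi$ to a splitting field of $R$. Then $\nu\geq0$ on $A^+$, and $\nu(x)$ is bounded in terms of $D$ and $\nu$. For $\psi=\varphi^N$, relation~\eqref{denom} holds also for each conjugate $\varphi'$ of $\varphi$. So $N\nu(\varphi')$ is bounded below independently of $N$, whence $\nu(\varphi')\geq0$. It follows that $r_i\in A^+$.
\end{proof}

\subsection{The divisibility conditions}
Both parts of the Main Theorem lead to the following situation, with $n'=4$ and $n'=5$ respectively.

\smallskip
\noindent{\bf Hypothesis (H).} \emph{We have $5<k<v-5$, and either $n'=4$, or $n'=5$ and $v$ is even. For $n\in\{3,n'\}$, the number $v-n$ is a prime of the monomial ring $A$ with $\ord(v-n)=0$, and it divides $(k-1)\cdots(k-n)$ in $\Oo$.}

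\begin{lem}\label{trace}
Assume \emph{(H)}, and let $k$ be algebraic over $A$, with conjugates $k_1,\dots,k_m$.
\begin{enumerate}
\item[(a)] If $n\in\{3,n'\}$ and $\nu$ extends $\nu_{v-n}$, then each $k_l$ satisfies $\nu(k_l-j)\geq1$ for exactly one $j\in\{1,\dots,n\}$.
\item[(b)] $\Tr k=\sigma+u(v-3)$, with a constant integer $\sigma>0$ and $u\in\Q$.
\item[(c)] $m\geq2$. In particular, \emph{(H)} implies $k\notin A$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{integral}, both $k$ and $(k-1)\cdots(k-n)/(v-n)$ are integral over $A$. This gives (a). So $\Tr k$ is congruent to constant positive integers $\sigma,\sigma'$ modulo $v-3$ and $v-n'$. Since $\Tr k\in A^+$ has degree at most $1$,
\[\Tr k=\sigma+u(v-3)=\sigma'+u'(v-n')\quad\text{with }u,u'\in K.\]
Hence $u=u'=(\sigma'-\sigma)/(n'-3)$, proving (b). If $m=1$, then $\sigma\leq3$ and $0\leq u\leq1$. For $u=0$ we get $k\leq3$, and for $u=1$ we get $k\geq v-2$. The remaining value $u=\frac12$ requires $n'=5$, and then $k$ is not an integer.
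\end{proof}

\begin{lem}\label{runge}
Assume \emph{(H)}. Let $k=E\kappa$ with $E\in A^+$ and $\kappa\in\Oo$. Let $F\in A^+$ with $\ord F=0$, and let $c$ divide both $\kappa$ and $F$ in $\Oo$. Put $\gamma=\deg c$ and $y=\deg F$, reading $\gamma/y$ as $0$ if $y=0$. If
\[\deg\kappa<\Theta:=\frac13+\frac1{n'}+\frac{\gamma^2}{y},\]
then $k$ is algebraic over $A$.
\end{lem}

\begin{proof}
Choose $\alpha,D>0$ with $\deg\kappa<\alpha$ and $\alpha\Theta<D^2<\Theta^2$. For a large constant $N$, put $M=\lfloor ND/\alpha\rfloor$. We seek $\Phi(T)=\sum_{i=0}^Mg_iT^i$, where $g_i\in A$ involves only degrees in $[0,ND-i\alpha]$. These intervals have total length $N^2D^2/(2\alpha)+O(N)$. With $\mu_0=\lfloor N\gamma/y\rfloor$ and $\mu_n=\lfloor N/n\rfloor$, we require
\begin{align*}
F^{\mu_0-l}&\mid g_l&&(0\leq l<\mu_0),\\
(v-n)^{\mu_n-l}&\mid E^{M-l}\Phi^{(l)}(j/E)&&(n\in\{3,n'\},\ 1\leq j\leq n,\ 0\leq l<\mu_n).
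\end{align*}
The total cost is at most $N^2\Theta/2+O(N)$, so Lemma~\ref{linear} yields a solution $\Phi\neq0$. The quotients lie in $A^+$, because the moduli have order $0$.

Now $\Phi(\kappa)\in\Oo$ has degree at most $ND$ and is divisible by $c^{\mu_0}$. By Taylor's formula,
\[E^M\Phi(\kappa)=\sum_l E^{M-l}\Phi^{(l)}(j/E)\,(k-j)^l/l!\]
is divisible by $\gcd(v-n,k-j)^{\mu_n}$. The numbers $k,k-1,\dots,k-5$ are pairwise coprime in $\Oo$. Hence $v-n=\prod_{j=1}^n\gcd(v-n,k-j)$ up to a unit, and $v-n$ is coprime to $E$ and $c$. Therefore $\Phi(\kappa)$ is divisible by $c^{\mu_0}(v-3)^{\mu_3}(v-n')^{\mu_{n'}}$, which has degree $N\Theta-O(1)>ND$. By~\eqref{basic}, $\Phi(\kappa)=0$.
\end{proof}

In applying this lemma we use the inequality $\gamma\leq\gamma^2/y+y/4$.

\section{Flag-transitive 5-Designs}\label{five}

\begin{mthm}\label{main5}
Only finitely many non-trivial $5$-designs admit a flag-transitive group $G$ other than $AGL(d,2)$ on $2^d$ points.
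\end{mthm}

Suppose that there is a sequence of such designs with $v\to\infty$. Then $G$ is of almost simple type.

\medskip
\emph{Case} (1): $A_v\leq G$.
\medskip

Here $G$ is transitive on $k$-subsets, so the design is trivial.

\medskip
\emph{Case} (2): $PSL(2,q)\leq G\leq P\Gamma L(2,q)$, $v=q+1$, $q=p^e$.
\medskip

For $j\geq3$, each orbit of $P\Gamma L(2,q)$ on ordered $j$-tuples of distinct points has length $\ell(q^3-q)$ with $\ell\mid e$. So Lemma~\ref{count} gives
\begin{equation}\label{projdiv}
(q-2)\cdots(q-j+2)\mid e(k-1)\cdots(k-j+1)\qquad(4\leq j\leq t).
\end{equation}
As $e$ is small, the divisibility conditions in (H) hold with $n'=4$, and $\deg k\geq\frac12$.

The group $U=PSL(2,q)_B$ is normal of index at most $2e$ in $G_B$, which is transitive on the block $B$. Hence $k$ is a small multiple of the length of a $U$-orbit. We use Dickson's list of subgroups with their orbit lengths (see~\cite[Sect.\,4.2]{Hu07}). Since $k$ is not small, $U$ is not $A_4$, $S_4$ or $A_5$. This leaves the following possibilities, where $k$ is given up to a small factor:
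\begin{enumerate}
\item[(i)] $U\cong PSL(2,z)$ or $PGL(2,z)$ with $q=z^b$, and $k$ is $z+1$, $z^2-z$ or $z^3-z$.
\item[(ii)] $U$ is an extension of a group of order $z^a$ by a cyclic group of order dividing $z-1$, where $q=z^b$ and $1\leq a<b$, and $k$ is $z^ac$ with $c\mid z-1$.
\item[(iii)] $U$ is cyclic or dihedral, and $k$ divides $q-1$ or $q+1$.
\end{enumerate}

ad (i): As $z$ is not small, $b$ is constant. Hypothesis (H) holds in $A=K[z^{\pm1}]$, because $z^b-2$ and $z^b-3$ are Eisenstein polynomials. But $k\in A$, contrary to Lemma~\ref{trace}~(c).

\smallskip
ad (ii): If $z$ is small, then $k$ divides $q$ in $\Oo$, and we treat this together with (iii). Otherwise (H) again holds in $A=K[z^{\pm1}]$. Lemma~\ref{runge} applies with $E=z^a$ and $F=z-1$. By Lemmas~\ref{integral} and~\ref{trace},
\[\sigma+u(z^b-2)=\Tr k=z^a\Tr\kappa\in zK[z].\]
So $u=\sigma/2\neq0$, and $\deg k\geq\deg\Tr k=1$. Thus $\deg c\geq1-a/b\geq\deg(z-1)$. It follows that $(z-1)/c$ is small. Hence $k\in A$, again a contradiction.

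\smallskip
ad (iii): Let $\mu=(q-\varepsilon)/k\in\Oo$, where $\varepsilon\in\{-1,0,1\}$. Hypothesis (H) holds in $A=K[(q+2)^{\pm1}]$, and Lemma~\ref{runge} applies with $E=1$, $c=k$ and $F=q-\varepsilon$. Since $k\notin A$, the number $\mu$ is not small. So $k$ and $\mu$ both have degree less than $1$, and their traces lie in $K$ by Lemma~\ref{integral}.

Let $j_l\in\{1,2,3\}$ and $j_l'\in\{1,2,3,4\}$ be the residues of $k_l$ at $q-2$ and $q-3$, as in Lemma~\ref{trace}~(a). Reducing both traces at both primes gives
\[\sum_lj_l=\sum_lj_l',\qquad(2-\varepsilon)\sum_l\frac1{j_l}=(3-\varepsilon)\sum_l\frac1{j_l'}.\]
As $3(3-\varepsilon)\geq4(2-\varepsilon)$, we obtain
\[4m\geq\sum_l\Bigl(j_l+\frac3{j_l}\Bigr)\geq\sum_l\Bigl(j_l'+\frac4{j_l'}\Bigr)\geq4m.\]
Hence all $j_l'$ equal $2$, and $(q-3)^m$ divides the norm of $k-2$. But this norm is a non-zero element of $A^+$ of degree less than $m$, a contradiction.

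\medskip
\noindent Main Theorem~\ref{main5} is proved.

\section{The Finiteness of Flag-transitive 6-Designs}\label{six}

\begin{mthm}\label{main6}
If $G$ is flag-transitive on a non-trivial $6$-design, then $G=AGL(d,2)$ and $v=2^d$, where $d$ is bounded by an absolute constant.
\end{mthm}

\subsection{Groups of Automorphisms of Affine Type}

Suppose that $G=AGL(d,2)$ is flag-transitive on a non-trivial $6$-design with point set $V=GF(2)^d$, where $d\to\infty$. Fix a block $B$, and put $\widehat B(\chi)=\sum_{x\in B}\chi(x)$ for each additive character $\chi$ of $V$.

\begin{lem}\label{affine}
For $n=3$ and $n=5$, the number $v-n$ divides $(k-1)\cdots(k-n)$. Moreover,
\[\sum_{\chi\neq1}\widehat B(\chi)^4\leq3k^2v.\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{count} to the quadruples with $x_1+x_2=x_3+x_4$ and to the sextuples with $x_1+x_2=x_3+x_4=x_5+x_6$. Their proportions are $1/(v-3)$ and $1/((v-3)(v-5))$, which gives the divisibilities. Counting also the quadruples with repeated entries, we find
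\[\frac1v\sum_\chi\widehat B(\chi)^4=3k^2-2k+\frac{k(k-1)(k-2)(k-3)}{v-3}\leq3k^2+\frac{k^4}v.\qedhere\]
\end{proof}

Any finitely many powers of $2$ in $\mathbb F$, together with $v$, lie in a monomial ring $A$ generated by powers of $2$. Indeed, take a basis of the additive group generated by their degrees. We may start the basis with an element $1/b$, where $b$ is a positive integer, and put $z_1=2^{\lfloor d/b\rfloor}$. Then $v=2^az_1^b$ with $a$ constant, so $v-3$ and $v-5$ are primes of $A$ by Eisenstein's criterion. Thus (H) holds with $n'=5$.

We call a number \emph{exact} if it lies in the quotient field of such a ring. The exact numbers form a field containing $K$. By Lemma~\ref{integral}, an exact integer lies in $A^+$.

\begin{lem}\label{gcd}
If $f,g\in A^+$ have order $0$ and are coprime in $A$, then they are coprime in $\Oo$. The greatest common divisor of two exact integers is exact.
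\end{lem}

\begin{proof}
The first claim is clear if $r=1$, or if $f$ or $g$ lies in $K$. Otherwise let $0<\epsilon<\min(\deg f,\deg g)$. Lemma~\ref{linear} gives $x,x'\in A^+$, not both zero, with
\[\deg x\leq\deg g-\epsilon/3,\quad\deg x'\leq\deg f-\epsilon/3,\quad\deg(xf+x'g)\leq\epsilon,\]
since the last condition costs $\deg f+\deg g-4\epsilon/3$. Coprimality and the bounds on the widths show that $xf+x'g\neq0$. So a common divisor of $f$ and $g$ in $\Oo$ has degree at most $\epsilon$ for every such $\epsilon$, and is a unit. The second claim follows by unique factorization in $A$, as elements of order $0$ are coprime in $\Oo$ to powers of $2$.
\end{proof}

We first exclude block sizes of a certain form. Afterwards we show that $k$ must have this form.

\begin{prop}\label{arith}
There is no factorization $k=Ecs$ into positive integers such that $E$ is exact, $c$ divides in $\Oo$ an exact positive integer $F$, and
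\[\deg s\leq0.52-\tfrac12\deg F.\]
\end{prop}

\begin{proof}
Moving the $2$-part of $c$ into $E$, we may assume that $F$ is odd. Choose $A$ with $E,F\in A^+$; then $\ord F=0$. Put $\kappa=cs$, $\gamma=\deg c$ and $y=\deg F\leq1.04$. Since $0.52<\frac8{15}$, Lemma~\ref{runge} shows that $\kappa$ is algebraic over $A$. Let $R=\sum r_iT^{m-i}$ be its minimal polynomial, with roots $\kappa_l$. By Lemma~\ref{trace}, $m\geq2$.

For a prime $\pi\mid F$ of $A$, extend $\nu_\pi$ to a splitting field, and put
\[e_\pi=\nu_\pi(F),\qquad\tau_\pi=\sum_l\min(\nu_\pi(\kappa_l),e_\pi),\qquad\gamma'=\frac1m\sum_{\pi\mid F}w(\pi)\tau_\pi.\]

\emph{Step 1: $\gamma\leq\gamma'$.} Let $N$ be a large constant, and let $A_\pi$ be the localization of $A$ at $\pi$. In the integral closure of $A_\pi[\kappa]$, the ideal $(\kappa^N,F^N)$ has colength $N\tau_\pi$ over $A_\pi$. This closure is a finite $A_\pi$-module, so in $A_\pi[\kappa]$ the corresponding ideal has colength $N\tau_\pi+O(1)$. By the elementary divisor theorem, membership of $\psi=\sum_{i<m}x_i\kappa^i$ in all these ideals is expressed by conditions of kind (ii) in Lemma~\ref{linear}, of total cost $Nm\gamma'+O(1)$. So there is such a $\psi\neq0$ with $x_i\in A^+$ and $\deg\psi\leq N\gamma'+O(1)$.

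Clearing denominators, we have $h\psi\in\kappa^N\Oo+F^N\Oo$ for some $h\in A^+$ coprime to $F$ in $A$. By Lemma~\ref{gcd}, and as $F$ is odd, $h$ is coprime to $c$ in $\Oo$. Hence $c^N\mid\psi$, and $N\gamma\leq N\gamma'+O(1)$ for all $N$.

\smallskip
\emph{Step 2: the minimal polynomial $P=\sum r_iE^iT^{m-i}$ of $k$ lies in $\Q[z_1,T]$.} Let $\partial$ be either $z_i\,\partial/\partial z_i$ with $i\geq2$, or a derivation of $K$ acting on the coefficients of elements of $A$. The elements of $A^+$ killed by all these derivations form $\Q[z_1]$. So it suffices to show that $\partial P=0$, where $\partial T=0$.

We have $\partial v=0$. Also, $\partial$ preserves $A^+$, does not raise degrees, and lowers each $\nu_\pi$ by at most $1$. Since $E$ divides $0\neq\Tr k\in\Q[z_1]$, it is a unit of $A$ times an element of $\Q[z_1]$. Thus $\partial E=\beta E$ with $\beta\in K$, and
\[(\partial P)(k_l)=E^m\widetilde R(\kappa_l),\quad\text{where}\quad\widetilde R=\sum_{i\geq1}\widetilde r_iT^{m-i},\quad\widetilde r_i=\partial r_i+i\beta r_i.\]
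Suppose that $\partial P\neq0$. Then $\Delta=\prod_l\widetilde R(\kappa_l)$ is a non-zero element of $A^+$, and $\deg\Delta\leq m^2\deg\kappa$ by Lemma~\ref{integral}. We bound its valuations from below.

Let $\pi\mid F$, drop the subscript $\pi$, and put $t_l=\min(\nu(\kappa_l),e)$. Each $r_i$ is up to sign an elementary symmetric function of the roots, so $\nu(r_i)+(m-i)e\geq\tau$. Hence $\nu(\widetilde r_i)+(m-i)e\geq\tau-1$. As also $\nu(\widetilde r_i)\geq0$, it follows that $\nu(\widetilde R(\kappa_l))\geq t_l(\tau-1)/e$. Therefore
\[\nu_\pi(\Delta)\geq\tau_\pi(\tau_\pi-1)/e_\pi.\]

Now let $\pi=v-n$ with $n\in\{3,5\}$, and suppose that $m_j$ conjugates of $k$ have residue $j$. By Lemma~\ref{trace}~(a), $E$ and all $\kappa_l$ are units at $\pi$, so $\pi$ has contributed nothing above. Since $\partial\pi=0$, the derivation does not lower $\nu_\pi$. The same argument, applied to $P(T+j)$ with $e=1$, gives $\nu((\partial P)(k_l))\geq m_j$ when $k_l$ has residue $j$. Thus
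\[\nu_{v-n}(\Delta)\geq\sum_{j=1}^nm_j^2\geq\max(m,m^2/n).\]

Put $c_2=1$, and $c_m=\frac8{15}$ for $m\geq3$. Summing with weights $w(\pi)$, and using the Cauchy--Schwarz inequality with $\sum w(\pi)e_\pi=y$, we obtain
\[\deg\kappa\geq c_m+\frac{\gamma'^2}y-\frac{\gamma'}m.\]
(The last two terms are absent if $y=0$.) By Step~1, $\deg\kappa\leq\gamma'+\deg s$, so
\[\deg s\geq c_m-\frac y4\Bigl(1+\frac1m\Bigr)^2.\]
The right-hand side is $1-\frac9{16}y$ for $m=2$, and at least $\frac8{15}-\frac49y$ for $m\geq3$. Both exceed $0.52-\frac12y$, a contradiction.

\smallskip
\emph{Step 3.} The curve $P(z,T)=0$, $z\neq0$, is defined and irreducible over $\Q$, and it does not depend on the design. It contains the infinitely many points $(z_1,k)$, at which $z$, $z^{-1}$ and $T$ lie in $\mathbb Z[\frac12]$. So it is absolutely irreducible, and by the Siegel--Mahler theorem~\cite[Ch.\,8]{La} it has genus $0$ and at most two points at infinity. Hence $z$ has just one zero and one pole, both rational. The function field is therefore $\Q(\xi)$ with $z=a\xi^m$, $a\in\Q^*$. The values of $\xi$ at our points are a constant times a power of $2$. Thus $k$ is exact, contrary to Lemma~\ref{trace}~(c) for a larger ring $A$.
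\end{proof}

We turn to the group theory. From now on, a \emph{character} of an affine space over $GF(2)$ is a function $(-1)^f$ with $f$ affine.

\begin{prop}\label{group}
Let $M$ be a $GF(2)$-space with $|M|\leq v$. Let $\Gamma\leq AGL(M)$ have irreducible linear part, and let $C\neq M$ be a $\Gamma$-orbit. Suppose that, for a constant $\eta>0$, the mean of every non-constant character on $C$ has absolute value at most $v^{-\eta}$. Then $|C|$ divides in $\Oo$ an exact positive integer $F\leq|M|$.
\end{prop}

\begin{proof}
Passing to a subgroup of small index changes orbit lengths only by small factors. We shall find such a subgroup whose orbits can be described. We refer to~\cite[Ch.\,5]{KL} for standard facts on simple groups and their modules.

\smallskip
\emph{Step 1: characters with small orbits.} Call a character $\chi$ \emph{reversed} if $-\chi$ lies in its $\Gamma$-orbit $O$. Suppose that $\chi$ is neither constant nor reversed. The function $\varphi=\sum_{\psi\in O}\psi$ is constant on $C$, and products of two distinct members of $O$ are non-constant. Comparing the mean of $\varphi^2$ on $C$ with the square of the mean of $\varphi$ gives
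\[|O|-|O|^2v^{-\eta}\leq|O|^2v^{-2\eta},\quad\text{so}\quad|O|\geq v^\eta/2.\]
Hence a non-constant character with a small orbit is reversed, and so has mean $0$ on every $\Gamma$-orbit. This has the following consequence.

\begin{enumerate}
\item[($*$)] Let $N\leq\Gamma$ have small index and act on a small quotient $M/M_0\neq0$. Then $\Gamma$ has no fixed point, and $|M/M_0|$ divides $|\Gamma:N|\,|\Omega|$ for each $N$-orbit $\Omega$ on $M/M_0$.
\end{enumerate}

Indeed, every $\Gamma$-orbit is equidistributed modulo $M_0$. So the elements of $\Gamma$ mapping a given point into $\Omega$ make up a proportion $|\Omega|/|M/M_0|$ of $\Gamma$, and they form a union of cosets of $N$.

\smallskip
\emph{Step 2: $\Gamma$ has a fixed point.} Then no character is reversed, so all non-zero orbits on the dual space have length at least $v^\eta/2$. A completely reducible subgroup $N$ of small index therefore has at most $1/\eta$ irreducible summands $M_i$. Choose $N$ so that their number is maximal, and let $H$ be the group induced on $M_i$. By Clifford's theorem and maximality, all subnormal subgroups of small index in $H$ are irreducible.

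The group $H$ is primitive. For a system of imprimitivity has at most $d$ parts, so the bound on dual orbits shows that the parts are not small. Their number is then bounded, and the kernel of the action on them is reducible of bounded index.

Thus the Fitting subgroup of $H$ has a cyclic centre $Z_i$, of index at most $d^2$ by P.~Hall's theorem. The layer $E_i$ of $H$ has at most $\log_2d$ components, each with outer automorphism group of order $d^{O(1)}$. As $H$ acts on $Z_i$ by field automorphisms and the generalized Fitting subgroup is self-centralizing, $|H:Z_iE_i|\leq2^{O(\log^2d)}$ is small. So $Z_iE_i$ is irreducible. Over its endomorphism field $F_i$, the module $M_i$ is a tensor product of modules for the components.

In a tensor decomposition with dimensions $a$ and $b$, the dual space has at most $|F_i|^{a+b}$ decomposable tensors. This number is not small, while $|F_i|^{ab}\leq v$, so $a$ or $b$ is bounded. Hence there are boundedly many components. None is small, since omitting it would leave a reducible subnormal subgroup of small index. If $\dim_{F_i}M_i$ is unbounded, then $F_i$ and $Z_i$ are small. In that case no tensor factor has bounded dimension, so $E_i$ is quasisimple.

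A subdirect product of non-abelian simple groups is a direct product of such groups. So, after passing to a subgroup of small index, $N=ZS_1\cdots S_h$, with $Z$ central and boundedly many components $S_j$, none of them small. Each $M_i$ either has bounded dimension over its endomorphism field, or is centralized by $Z$ and by all components but one.

\smallskip
\emph{Step 3: $\Gamma$ has no fixed point.} Being irreducible and intransitive, $\Gamma$ contains no non-trivial translation, so $O_2(\Gamma)=1$. A non-trivial normal subgroup has no fixed point, for such a point would be unique. In particular it has even order. Hence the socle $N=S_1\times\dots\times S_h$ is a product of non-abelian simple groups, and $H^1(N,M)\neq0$. By the K\"unneth formula and Clifford's theorem, exactly one $S_j$ acts non-trivially on each irreducible summand. So $M=\bigoplus L_j$ with $L_j=[M,S_j]$, and $\Gamma$ permutes the $S_j$ transitively. As an affine space, $M$ is the product of the $L_j$, and the $S_j$ act on separate factors.

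Let $\Gamma_1$ be the affine group induced by $N_\Gamma(S_1)$ on $L_1$. It is irreducible and has no fixed point. It has no non-trivial translations, as these would centralize $S_1$. By the preceding argument it is almost simple with socle $S_1$. An element reversing a character of $L_1$ normalizes $S_1$, so ($*$) holds also for $\Gamma_1$ on $L_1$.

Suppose that $L_1$ is small. Then $\Gamma_1$ is transitive by ($*$), whereas $S_1$ is not, since $C\neq M$. The orbits of $S_1$ have length $2^a>1$. By Guralnick~\cite{Gu}, a non-abelian simple group with a proper subgroup of index $2^a$ is $A_{2^a}$, or $PSL(2,2^a-1)$ with $2^a-1$ prime. Thus $\Gamma_1=S_1.2$ and $\dim L_1=a+1$. The minimal degrees of these groups in characteristic $2$ force $a=3$. But $\mathrm{Sym}(8)$ and $PGL(2,7)$ contain elements of order $8$, and $GL(4,2)$ does not.

So $L_1$ is not small, and $h$ is bounded. Hence $|\Gamma:N|\leq|\Out(S_1)|^h\,h!$ is small. Parseval's identity gives $|M|/|C|\leq1+|M|v^{-2\eta}$, so $C$ is not small. Therefore the $S_j$ are not small. In this case we put $Z=1$.

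\smallskip
\emph{Step 4: the components.} Let $S=S_j$ be as in Step 2 or Step 3, with $j=1$ in the latter case. By the Landazuri--Seitz bounds, a group of Lie type in odd characteristic inside $GL(d,2)$ has order $2^{O(\log^2d)}$. So $S$ is alternating or of Lie type in characteristic $2$.

Suppose that $S=A_n$. Then $d=O(n\log n)$. By James~\cite{Ja}, all non-trivial irreducible modules other than the fully deleted permutation module have dimension at least a constant times $n^2$, so only that module occurs. Let $P$ be generated by $\ell=\lfloor\sqrt n\rfloor$ disjoint $3$-cycles. Both $[M,P]$ and the number
\[n!/\bigl((n-3\ell)!\,6^\ell\,\ell!\bigr)\]
of conjugates of $P$ in $S$ are small. By ($*$) we are in Step 3. The normalizer of $P$ in $\Gamma_1$ fixes the unique fixed point of $P$ on $L_1/C_{L_1}(P)$, a space of dimension at least $2\ell$. So by ($*$), $2^{2\ell}$ divides the displayed number. But its $2$-adic valuation is $\ell+O(\log n)$, a contradiction.

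Thus $S$ is of Lie type over $GF(Q)$, $Q=2^f$, of untwisted rank $n$, and $d=O(n^2f)$. Let $L$ be a non-trivial absolutely irreducible constituent of $M$ for $S$. By Steinberg's theorem, $L$ is a tensor product of, say, $\ell$ Frobenius twists of non-trivial restricted modules. So $\dim L\geq\max(2,n)^\ell$, and $L$ has at least $f/\ell$ Galois conjugates. Hence $f\dim L\leq\ell d$. It follows that $\ell$ is bounded and $\dim L=O(n^2)$. There are three cases.

\begin{enumerate}
\item[(i)] $n$ is bounded. Then $\dim L$ is bounded, and $[M,S]$ has boundedly many irreducible summands.
\item[(ii)] $n$ is unbounded and $Q^n$ is not small. Then $d=O(nf)$ and $\dim L=O(n)$. The Weyl orbit of the highest weight shows that $[M,S]$ is a sum of boundedly many natural modules or their duals.
\item[(iii)] $n$ is unbounded and $Q^n$ is small.
\end{enumerate}

We exclude (iii). Having a Weyl orbit of length $O(n^2)$, the highest weight of $L$ is supported on the first two nodes of the Dynkin diagram, together with the last two in type $A$. Consider the stabilizer in $S$ of a totally singular $5$-space of the natural module. For linear groups, take instead a flag of subspaces of dimension $5$ and codimension $5$. This parabolic subgroup has small odd index, and its class is invariant under $\Aut(S)$. Let $U$ be its unipotent radical, $S_0$ its Levi component of unbounded rank, and $P$ the product of its Levi components of type $SL_5$. By the commutator relations, the normal closure of $S_0$ in the parabolic contains $U$.

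By Smith's theorem~\cite{Sm}, the fixed space of $U$ in $L^*$ is the irreducible Levi module with the same highest weight as $L^*$. So $L/[L,U]$ has bounded dimension, with $S_0$ acting trivially and $P$ non-trivially. Since $\dim L\geq n$, the space $W=[M,S]/[M,U]$ is small and non-zero. By ($*$) we are again in Step 3. Moreover $N_{\Gamma_1}(U)$ has odd index, so by ($*$) it is transitive on the affine space $W$. The perfect group $S_0$ acts on $W$ by translations, hence trivially, and so does $U$. The image of $P$ is therefore normal in a transitive group, and its orbits have $2$-power length. By~\cite{Gu}, $P$ acts trivially, a contradiction.

\smallskip
\emph{Step 5: the orbit lengths.} The affine space $M$ is now a product of spaces on which factors of $N$ act separately. There is one for each component of type (ii). There is one more, $M'$, for the product $N'$ of $Z$ and the components of type (i). It suffices to treat each factor.

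Let $S$ be of type (ii). In large rank, the first cohomology of the natural module vanishes unless $S=Sp(2n,Q)$, where it is $1$-dimensional over $GF(Q)$ (see~\cite{JP},~\cite[Sect.\,6]{MS}). So the points of $[M,S]$ are tuples of boundedly many vectors and linear forms. In the symplectic case, one entry may instead be a quadratic form polarizing to the given alternating form. Such quadratic forms fall into orbits of lengths $Q^n(Q^n\pm1)/2$, with orthogonal stabilizers. Choose the remaining entries of a tuple in a given orbit one at a time. By Witt's theorem, the number of choices is obtained by counting the points of affine subspaces or of quadrics in them. It is a sum of boundedly many terms $\pm Q^i$. So all orbit lengths are exact.

It remains to consider $N'$. In the situation of Step 2, enlarge $Z$ to the product of the multiplicative groups of the endomorphism fields of the summands of $M'$. As $N'$ is normal in the enlarged group, it suffices to show that the latter has exact orbit lengths. In either situation, the group in question is an image of $\mathbf G^\sigma$. Here $\mathbf G$ is a product of multiplicative groups and simply connected simple groups, of bounded dimension, and $\sigma$ is a Steinberg endomorphism on each factor. The order of $\mathbf G^\sigma$ is exact. Let $Y$ be the stabilizer in $\mathbf G^\sigma$ of a point $x$. We must show that $|Y|$ is exact.

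By Larsen and Pink~\cite[Thm.\,0.2]{LP}, a finite linear group of bounded dimension in characteristic $2$ has normal subgroups $Y_3\leq Y_2\leq Y_1$ such that $Y_1$ has bounded index, $Y_1/Y_2$ is a direct product of simple groups of Lie type in characteristic $2$, $Y_2/Y_3$ is abelian of odd order, and $Y_3$ is a $2$-group. Apply this to $Y$. The group $\overline Y=Y_1/Y_3$ is again linear of bounded dimension. Pass to the centralizer of $Y_2/Y_3$ and omit the small simple factors. Then $|Y:Y_1|$ is small, and $\overline Y$ is the product of its centre and boundedly many components, of bounded rank over unbounded fields.

Let $\overline T$ be the product of this centre and Cartan subgroups of the components. The index $|\overline Y:\overline T|$ is exact, by the order formulas. By the Schur--Zassenhaus theorem, $\overline T$ lifts to an abelian subgroup $T\leq Y_1$ of odd order. Such a subgroup normalizes a $\sigma$-stable maximal torus $\mathbf T$ of $\mathbf G$~\cite[II.5.16]{SS}, so $|T:T\cap\mathbf T|$ is bounded. A subgroup of bounded index in $\overline T$ contains regular elements of each Cartan subgroup, so its centralizer in $\overline Y$ has order $O(|T|)$. The group $Y_1\cap\mathbf T$ embeds in this centralizer. Hence $|T|$ and $|Y\cap\mathbf T|$ differ by a small factor.

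Finally, $\mathbf T^\sigma$ has odd order, so it fixes a point $x_0$. Then $Y\cap\mathbf T$ is the common kernel in $\mathbf T^\sigma$ of the weights occurring in $x-x_0$. Galois conjugate weights have the same kernel, so boundedly many suffice. By Steinberg's theorem, their coordinates are sums of boundedly many terms $\pm2^i$. Thus $|Y\cap\mathbf T|$ is the index, in the character lattice of $\mathbf T$, of the sublattice generated by these weights and the image of $\sigma-1$. This is the greatest common divisor of the maximal minors of a matrix of bounded size with exact entries. It is exact by Lemma~\ref{gcd}.
\end{proof}

\emph{We now construct a factorization of $k$ as in Proposition~\ref{arith}.} Fix $x\in B$, and put $H_0=G_B$ and $W_0=V$. As long as $W_i\neq0$, let $W_{i+1}$ be a maximal proper subspace of $W_i$ invariant under the linear part of $H_i$, and let $H_{i+1}$ be the stabilizer of $x+W_{i+1}$ in $H_i$. By induction, $H_i$ is transitive on $B\cap(x+W_i)$, and the images of $x+W_i$ under $H_0$ are $|H_0:H_i|$ disjoint affine subspaces which cover $B$. Let $C_i$ be the image of $B\cap(x+W_i)$ in $M_i=(x+W_i)/W_{i+1}$, and put
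\[u_i=\prod_{j<i}|M_j|,\qquad b_i=\prod_{j<i}|C_j|=|H_0:H_i|,\qquad s_i=|B\cap(x+W_i)|.\]
Then $k=b_is_i$ and $s_i=|C_i|s_{i+1}$.

Let $\Psi$ be a set of non-constant characters of $M_i$ with distinct linear parts. Write $\beta(\psi)$ for the mean of $\psi$ on $C_i$, and $\Sigma=\sum_{\psi\in\Psi}\beta(\psi)^2$. We claim that
\begin{equation}\label{bias}
s_i\,\Sigma\leq\frac{u_i}{b_i}\sqrt{3|\Psi|v}.
\end{equation}
To see this, transport the function $\sum\beta(\psi)\psi$ from $x+W_i$ to each of its $b_i$ images by an element of $H_0$, and extend by zero to a function $\varphi$ on $V$. Then $\sum_B\varphi=k\Sigma$ and $\sum_V\varphi^2\leq v\Sigma$. Each transported $\psi$ is a combination of $u_i$ non-trivial additive characters of $V$. So $\varphi=\sum a_\chi\chi$ involves at most $u_i^2|\Psi|$ of them, and $\sum a_\chi^2\leq\Sigma$. By H\"older's inequality and Lemma~\ref{affine},
\[k\Sigma=\sum a_\chi\widehat B(\chi)\leq\Sigma^{1/2}\,(u_i^2|\Psi|)^{1/4}\,(3k^2v)^{1/4},\]
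which gives~\eqref{bias}.

Run through the indices $i$ with $C_i\neq M_i$ in increasing order, followed by the last index, where $s_i=1$. The skipped indices contribute only powers of $2$ to $b_i$. We maintain the property that $b_i$ is exact and $u_i/b_i$ is bounded.

If $\deg s_i\leq0.52$, then $k=b_i\cdot1\cdot s_i$ is the required factorization, with $F=1$. Otherwise~\eqref{bias} with $|\Psi|=1$ gives $|\beta(\psi)|\leq v^{-1/100}$ for all non-constant $\psi$. Some $\beta(\psi)$ is non-zero, so $|M_i|\geq v^{1/100}$. By Proposition~\ref{group}, $|C_i|$ divides in $\Oo$ an exact positive integer $F\leq|M_i|$.

If $|C_i|\geq|M_i|/2$, then $F/|C_i|$ is small. So $|C_i|$ is exact, and we proceed to the next index, with $u_i/b_i$ at most doubled. This happens at most $100$ times.

If $|C_i|<|M_i|/2$, take $\Psi$ maximal. By Parseval's identity, $\Sigma=|M_i|/|C_i|-1\geq|M_i|/(2|C_i|)$. So~\eqref{bias} gives $s_{i+1}=O(\sqrt{v/|M_i|})$, and hence $\deg s_{i+1}\leq\frac12-\frac12\deg F$. Thus $k=b_i\cdot|C_i|\cdot s_{i+1}$ is the required factorization.

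In either event we contradict Proposition~\ref{arith}. Therefore $d$ is bounded.

\subsection{Groups of Automorphisms of Almost Simple Type}

By Theorem~\ref{CPthm}~(b), it remains to exclude $PSL(2,q)\leq G\leq P\Gamma L(2,q)$ for every $q=p^e$. This case goes back to~\cite[Cor.\,4.3]{CP}; we include a short proof.

A non-trivial $6$-design has at least $\binom v3$ blocks, by the Ray-Chaudhuri--Wilson inequality. So $k\leq|G_B|\leq6e$, and $7\leq k\leq\min(6e,q-6)$. By~\eqref{projdiv},
\[(q-2)(q-3)(q-4)\mid e(k-1)\cdots(k-5).\]
Hence $(q-4)^3<e(6e-3)^5$, which leaves the following values of $q$. Below each we give a divisor of $(q-2)(q-3)(q-4)$.
\[\setlength{\arraycolsep}{3.5pt}
\begin{array}{cccccccccccccc}
16&25&27&32&49&64&81&125&128&243&256&512&1024&2048\\\hline
13&23&23&29&47&61&79&61&125&241&127&509&1021&409
\end{array}\]
Each divisor exceeds $k$ and is a power of a prime which is at least $5$ and does not divide $e$. So it cannot divide $e(k-1)\cdots(k-5)$.

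\medskip
\noindent Main Theorem~\ref{main6} is proved.

\begin{thebibliography}{99}

\bibitem{All} W.~O.~Alltop, \emph{$5$-designs in affine spaces}, Pacific J. Math. \textbf{39} (1971), 547--551.

\bibitem{CP} P.~J.~Cameron and C.~E.~Praeger, \emph{Block-transitive $t$-designs, II: large $t$}, in: Finite Geometry and Combinatorics, London Math. Soc. Lecture Note Ser. 191, Cambridge Univ. Press, 1993, 103--119.

\bibitem{EL} L.~Ein and R.~Lazarsfeld, \emph{Seshadri constants on smooth surfaces}, Ast\'erisque \textbf{218} (1993), 177--186.

\bibitem{Gu} R.~M.~Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra \textbf{81} (1983), 304--311.

\bibitem{HHS} H.~Hu, Z.~Huang and S.~Shen, \emph{Block-transitive $5$-$(v,k,2)$ designs with $k$ divides $v$}, arXiv:2609.36613.

\bibitem{HLW} Z.~Huang, W.~Liu and X.~Wang, \emph{On the Cameron--Praeger conjecture (II)}, arXiv:2612.19881.

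\bibitem{Hu07} M.~Huber, \emph{A census of highly symmetric combinatorial designs}, J. Algebraic Combin. \textbf{26} (2007), 453--476.

\bibitem{Hu10} M.~Huber, \emph{On the Cameron--Praeger conjecture}, J. Combin. Theory Ser. A \textbf{117} (2010), 196--203.

\bibitem{Ja} G.~D.~James, \emph{On the minimal dimensions of irreducible representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc. \textbf{94} (1983), 417--424.

\bibitem{JP} W.~Jones and B.~Parshall, \emph{On the $1$-cohomology of finite groups of Lie type}, in: Proceedings of the Conference on Finite Groups, Academic Press, 1976, 313--328.

\bibitem{KL} P.~B.~Kleidman and M.~W.~Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.

\bibitem{La} S.~Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{LP} M.~J.~Larsen and R.~Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. \textbf{24} (2011), 1105--1158.

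\bibitem{MS} U.~Meierfrankenfeld and B.~Stellmacher, \emph{The general FF-module theorem}, J. Algebra \textbf{351} (2012), 1--63.

\bibitem{RR} A.~Robinson and P.~Roquette, \emph{On the finiteness theorem of Siegel and Mahler concerning diophantine equations}, J. Number Theory \textbf{7} (1975), 121--176.

\bibitem{Sm} S.~D.~Smith, \emph{Irreducible modules and parabolic subgroups}, J. Algebra \textbf{75} (1982), 286--289.

\bibitem{SS} T.~A.~Springer and R.~Steinberg, \emph{Conjugacy classes}, in: Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem{WGY} R.~Wang, H.~Guan and Y.~Yang, \emph{On block-transitive $6$-designs with odd $\lambda$}, arXiv:2612.46563.

\bibitem{WHL} X.~Wang, Z.~Huang and W.~Liu, \emph{On the Cameron--Praeger conjecture for Steiner $6$-designs}, arXiv:2611.06081.

\bibitem{Xu} G.~Xu, \emph{Curves in $\mathbb P^2$ and symplectic packings}, Math. Ann. \textbf{299} (1994), 609--613.

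\bibitem{Zh} Z.~Zhang, \emph{On block-primitive combinatorial designs}, arXiv:2611.19398.

\end{thebibliography}

\end{document}
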